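# Reverse bubbling and the sharp uniqueness threshold for the Trudinger–Moser heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equation $u_t-\Delta u=u(e^{u^2}-1)$ on $\mathbb R^2$ is well posed in $C([0,T];H^1)$. We prove that every datum in $H^1$, including zero, has uncountably many other solutions. They are smooth for $t>0$, bounded in $H^1$, and satisfy Duhamel's formula. Their Dirichlet integral jumps by exactly $4\pi$ at $t=0$, and uniqueness holds among solutions whose upward jumps are smaller than $4\pi$. We also prove that a nonnegative solution cannot blow up with bounded energy. No symmetry or smallness is assumed.

## 1. Introduction

We study
$$u_t-\Delta u=f(u)\quad\text{on }\mathbb R^2,\qquad f=g+\lambda,\qquad g(w)=w(e^{w^2}-1),\tag{1.1}$$
where $\lambda\in C^\infty(\mathbb R)$, $\lambda(0)=0$ and $|\lambda'|\le L$. The main case is $\lambda=0$. Let $F,G$ be the primitives of $f,g$ vanishing at $0$, and put
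$$e(w)=\tfrac12|\nabla w|^2-F(w),\qquad E(w)=\int e(w).$$
We write $\|\cdot\|$ for the norm of $L^2(\mathbb R^2)$.

A *regular solution* on an interval $I$ is a function $u\in C(I;H^1)$ that satisfies Duhamel's formula between any two times of $I$. Each $u_0\in H^1$ has a unique maximal regular solution. We denote it by $U$ and its lifespan by $T^*$.

### Previous results

Ibrahim, Jrad, Majdoub and Saanouni [IJMS] proved existence and unconditional uniqueness in $C([0,T];H^1)$ for $\lambda=0$.

Ibrahim, Kikuchi, Nakanishi and Wei [IKNW] proved non-uniqueness in $C([0,T);X)$, where $X=\bigcap_{1\le p<\infty}L^p$. Their result concerns one unbounded datum and a specially tuned mass term $\lambda(w)=-m_*\chi(w)w$, with $\chi$ a cutoff. They asked whether non-uniqueness holds without the mass term [IKNW, Remark 1(ii)].

On a disc, non-uniqueness was proved by Ioku, Ruf and Terraneo [IRT] for a model nonlinearity, and by Fujishima, Ioku, Ruf and Terraneo [FIRT] for a wide class of exponential nonlinearities. All these examples follow Ni and Sacks [NS]: the datum is a singular stationary solution, and one of the two solutions stays singular forever.

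For power nonlinearities, non-uniqueness from zero or bounded data is known in Lebesgue classes. See Haraux–Weissler [HW], Baras [B], Matos–Terraneo [MT] and, at the Fujita exponent, Torebek [Tor]. To my knowledge, non-uniqueness for (1.1) was not known for any bounded datum, for any $H^1$ datum, or among solutions bounded in $H^1$.

### New results

Call $x_0$ *admissible* for $u_0\in H^1$ if it is a Lebesgue point of $u_0$ with nonzero value. If $u_0\ge0$, in particular if $u_0=0$, call every point admissible. The admissible points always form a set of positive measure.

**Theorem 1 (non-uniqueness for every datum).** *Let $u_0\in H^1(\mathbb R^2)$ and let $x_0$ be admissible. There are $T\in(0,T^*)$ and $u\in C([0,T];L^2)\cap L^\infty(0,T;H^1)$ with $u(0)=u_0$ and the following properties.*

*(a) $u$ is a regular solution on $(0,T]$, hence smooth and bounded at each positive time. Moreover $u_t\in L^2((0,T)\times\mathbb R^2)$.*

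*(b) $f(u)-f(U)\in L^1((0,T)\times\mathbb R^2)$, $u-U\in C([0,T];X)$, and*
$$u(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}f(u(s))\,ds .$$

*(c) As $t\downarrow0$,*
$$\|\nabla(u(t)-u_0)\|^2\to4\pi,\qquad \int_{|x-x_0|>2\sqrt t}|\nabla(u(t)-u_0)|^2\to0,\qquad E(u(t))\to E(u_0)+2\pi .$$

*(d) If $u_0=0$ and $\lambda=0$, then $u$ can be chosen global in time and strictly positive for $t>0$, with $\|\nabla u(t)\|\to0$ as $t\to\infty$.*

By (c), $u\ne U$, and different points $x_0$ give different solutions. The constant $4\pi$ is optimal for every datum:

**Theorem 2 (uniqueness below $4\pi$).** *Let $u\in C([0,T];L^2)\cap L^\infty(0,T;H^1)$ be a distributional solution of (1.1) with $u(0)=u_0$. Suppose that*
$$\limsup_{t\downarrow t_0}\|\nabla u(t)\|^2<\|\nabla u(t_0)\|^2+4\pi\qquad\text{for every }t_0\in[0,T).$$
*Then $u=U$ on $[0,\min(T,T^*))$.*

With "$\le$" in place of "$<$", this statement fails for every $u_0$. The phenomenon is analogous to reverse bubbling in the harmonic map flow, found by Topping [T1] and by Bertsch, Dal Passo and van der Hout [BDH]. See Rupflin [R] for uniqueness in that setting.

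Theorem 1 shows that a positive solution can emit a bubble. The time-reversed process is impossible:

**Theorem 3 (no blow-up with bounded energy).** *If $0\le u_0\in H^1$ and $T^*<\infty$, then $E(U(t))\to-\infty$ as $t\uparrow T^*$.*

For the critical power nonlinearity, Wang and Wei [WW] excluded bubbling of positive solutions in dimensions $n\ge7$.

Theorem 1 answers the question of [IKNW]. It also shows that non-uniqueness in their class does not depend on a special datum:

**Corollary 4.** *Suppose that $u_0\in X$ has a Duhamel solution in $C([0,T);X)\cap L^\infty_{\rm loc}((0,T);L^\infty)$. Then, for some $T'>0$, it has uncountably many Duhamel solutions in $C([0,T');X)$.*

### Method

We add a Moser function to $U(s)$ at a small time $s$. We choose its amplitude so that the solution stays near the energy level $E(u_0)+2\pi$ for a fixed time, and then let $s\to0$. The level $2\pi$ is familiar from the elliptic theory [A], and the use of threshold solutions goes back to [NST].

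The difficulty is that the energy is not coercive, and that the bubble might collapse or remain infinitely concentrated. Two estimates deal with this.

- Proposition 3.1 controls the potential energy at every time by the dissipation and a small multiple of the Dirichlet integral.
- Proposition 4.1 is a "sup + inf" inequality with an $L^2$ error term. It is in the spirit of Shafrir's inequality for the Liouville equation [S] and of the bubble analysis of Druet and Thizy [DT], but its proof is direct and needs no classification of bubbles.

## 2. Preliminaries and proof of Theorem 2

We write $w_\pm=\max(\pm w,0)$, and $w_B$ for the mean of $w$ over a disc $B$.

### Trudinger–Moser inequalities

By [AT], for every $\beta<4\pi$,
$$\int(e^{pw^2}-1)\le C_\beta\, p\|w\|^2\qquad\text{whenever } p\|\nabla w\|^2\le\beta .\tag{2.1}$$
This implies a version of Lions' improvement [L]. For $u_0\in H^1$, $p\alpha<4\pi$ and $\Lambda<\infty$,
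$$\sup\Big\{\int(e^{pw^2}-1):\ \|\nabla(w-u_0)\|^2\le\alpha,\ \|w\|\le\Lambda\Big\}<\infty .\tag{2.2}$$
Indeed, choose $u_1\in C_c^\infty$ close to $u_0$ in $H^1$. On the set $\{|w|>1\}$, whose measure is at most $\Lambda^2$, use $w^2\le(1+\varepsilon)(w-u_1)^2+C$ and (2.1). Elsewhere the integrand is at most $Cw^2$.

Trudinger's inequality on a disc, applied to $w-w_B$, gives absolute constants $\varepsilon_0,C>0$ such that, for every disc $B$,
$$\int_B|\nabla w|^2\le\varepsilon_0\quad\Longrightarrow\quad\frac1{|B|}\int_Be^{3w^2}\le Ce^{6w_B^2}.\tag{2.3}$$
Note that $g(w)^2+f(w)^2+f'(w)^2\le Ce^{3w^2}$.

### Regular solutions

By (2.2), the map $f:H^1\to L^2$ is locally Lipschitz. Standard semigroup theory [H, Chapter 3] and parabolic regularity give the following facts.

- Regular solutions exist and are unique. They depend continuously on the datum in $H^1$, on compact subintervals of the existence interval.
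- After the initial time they are smooth, continuous into $H^2\subset L^\infty$, and $C^1$ into $L^2$.
- The comparison principle holds. Nonnegative solutions satisfy
$$u(t)\ge e^{-L(t-s)}e^{(t-s)\Delta}u(s).\tag{2.4}$$
- For bounded Lipschitz $\phi$,
$$\int\phi\, e(u(t'))-\int\phi\, e(u(t))=-\int_t^{t'}\!\!\int\big(\phi\,u_t^2+u_t\nabla u\cdot\nabla\phi\big).\tag{2.5}$$
In particular $\frac d{dt}E(u)=-\|u_t\|^2$.
- If $\sup_x\|f(u(t))\|_{L^2(B_1(x))}$ is bounded as $t\uparrow T<\infty$, then $u$ is bounded near $T$ by Duhamel's formula, and it extends beyond $T$.

### Splitting of the energy

Put $Q_K(w)=\int_{|w|>K}G(w)$.

**Lemma 2.1.** *Let $w_j$ be bounded in $H^1$, let $w_j\to w$ in $L^2$, and suppose that*
$$\lim_{K\to\infty}\limsup_{j\to\infty}Q_K(w_j)=0.\tag{2.6}$$
*Then $F(w_j)\to F(w)$ in $L^1$, and*
$$E(w_j)=E(w)+\tfrac12\|\nabla(w_j-w)\|^2+o(1).$$
*Condition (2.6) holds if $\limsup\|\nabla(w_j-w)\|^2<4\pi$.*

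*Proof.* Truncation at height $K$ gives
$$\|F(w_j)-F(w)\|_{L^1}\le Q_K(w_j)+Q_K(w)+C_K(\|w_j\|+\|w\|)\|w_j-w\|.$$
This proves the first claim. The second follows from weak convergence in $H^1$. The last follows from (2.2) with some $p>1$. ∎

### Proof of Theorem 2

Suppose that $u=U$ on $[0,t_0]$, where $t_0<\min(T,T^*)$. Since $u$ is weakly continuous in $H^1$, the hypothesis gives
$$\|\nabla(u(t)-u(t_0))\|^2\le\alpha<4\pi$$
on some interval $[t_0,t_0+\delta]$. By (2.2), after decreasing $\delta$, both $e^{q^2u^2}-1$ and $e^{q^2U^2}-1$ are bounded in $L^1$ on this interval, for some $q>1$.

Put $v=u-U$. Since $|f'(w)|\le Ce^{qw^2}$, we have $v_t-\Delta v=cv$ with $c(t)$ bounded in $L^\infty+L^q$. Thus $v_t\in L^\infty_t H^{-1}$, and we may test the equation with $v$. The Gagliardo–Nirenberg inequality gives
$$\tfrac12\tfrac d{dt}\|v\|^2+\|\nabla v\|^2\le C\|v\|^2+C\|v\|_{L^{2q/(q-1)}}^2\le\|\nabla v\|^2+C\|v\|^2 .$$
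Hence $v=0$ on $[t_0,t_0+\delta]$. The theorem follows by continuity in $L^2$. ∎

## 3. Dissipation controls the potential energy

For a regular solution we write
$$u_t-\Delta u=g(u_+)+k,\qquad k=\lambda(u)-g(u_-).$$
The function $w\mapsto g(w_+)$ is convex and nondecreasing. Put $N(w)=\|\nabla w\|^2+\int G(w)$. Then
$$N(w)\le 2E(w)+3Q_K(w)+C_K\|w\|^2.\tag{3.1}$$

**Proposition 3.1.** *There is an absolute constant $C\ge1$, and for each $\eta>0$ there are $C_\eta,K_\eta$, with the following property. Let $u$ be a regular solution on a compact interval $J$ with endpoints $t$ and $t_0$, in either order. Suppose that $w=u(t)\in C^\infty\cap H^2$, and put $D=\int_J(\|u_t\|^2+\|k\|^2)$. Then, for $K\ge K_\eta$,*
$$Q_K(w)\le\eta N(w)+C_\eta D+CQ_{K-1}(u(t_0))+K^{-2}\|g(w_-)\|^2.\tag{3.2}$$

*Proof.* For $K\ge2$, the last term bounds the integral over $\{w<-K\}$. It remains to treat $\{w>K\}$.

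*Parabolic averages.* Let $d(x)=\big(\int_J(u_t^2+k^2)\,ds\big)^{1/2}$. For $r^2\le|J|$, let $J_r\subset J$ be the interval of length $r^2$ with endpoint $t$. With a standard mollifier $\zeta_r$ at scale $r$, define
$$w_r=\zeta_r*\Big(r^{-2}\int_{J_r}u(s)\,ds\Big).$$
Let $\mathcal M$ be the Hardy–Littlewood maximal operator. For a large absolute constant $C_1$, put
$$A_0=C_1\mathcal Md,\qquad A=A_0+C_1\mathcal M|\nabla w| .$$
Then $\|A_0\|^2\le CD$ and $\|A\|^2\le C(D+\|\nabla w\|^2)$. At every point,
$$|w_r-w|\le rA,\qquad|\nabla w_r|\le A,\qquad g((w_r)_+)\le-\Delta w_r+A_0/r.\tag{3.3}$$
The first two bounds follow from $|u(s)-w|\le rd$ for $s\in J_r$ and from $|\zeta_r*w-w|\le Cr\mathcal M|\nabla w|$. The third follows by averaging the equation and applying Jensen's inequality.

*A different scale on each level set.* Let $n\ge2$ be a large parameter, and set
$$\theta=e^{-n}/n,\qquad r(\ell)=\theta\,\ell^{-1}e^{-\ell^2/2},\qquad \mathcal L=\{\ell\ge1:\ r(\ell)^2\le|J|\}.$$
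By Sard's theorem, $\{w>\ell\}$ is a bounded smooth open set for almost every $\ell>0$. For such $\ell\in\mathcal L$, the divergence theorem gives
$$\int_{w>\ell}-\Delta w_{r(\ell)}\le\int_{w=\ell}A\,d\mathcal H^1 .$$
Also $\int_1^wd\ell/r(\ell)\le\theta^{-1}e^{w^2/2}$ where $w>1$. By (3.3) and the coarea formula,
$$
\begin{aligned}
I:=\int_{\mathcal L}\int_{w>\ell}g((w_{r(\ell)})_+)\,dx\,d\ell
&\le\int A|\nabla w|+\theta^{-1}\int_{w>1}A_0e^{w^2/2}\\
&\le CN(w)+C\theta^{-2}D .
\end{aligned}\tag{3.4}
$$

*Conclusion.* Let $K^2\ge2n$, and consider a point where $w>K$. For $\ell\in[w-n/w,w]$ we have $\ell\ge w/2\ge1$ and $\ell^2\ge w^2-2n$. Hence
$$r(\ell)\le r_*:=\frac{2}{n\,w\,e^{w^2/2}} .$$
There are three cases.

1. Suppose $r_*A>1/w$. Then $G(w)\le e^{w^2}\le4A^2/n^2$.
2. Suppose $r_*A\le1/w$ and $r_*^2>|J|$. Then, almost everywhere, $u(t_0)\ge w-|J|^{1/2}d\ge w-1/w$. So $u(t_0)>K-1$ and $G(w)\le CG(u(t_0))$.
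3. Suppose $r_*A\le1/w$ and $r_*^2\le|J|$. Then $[w-n/w,w]\subset\mathcal L$, and $w_{r(\ell)}\ge w-1/w$ for $\ell$ in this interval. At this point the $\ell$-integral in $I$ is at least $(n/w)\,g(w-1/w)\ge cnG(w)$.

Integrating over the three sets and using (3.4), we obtain
$$\int_{w>K}G(w)\le\frac Cn\big(N(w)+\theta^{-2}D\big)+CQ_{K-1}(u(t_0)).$$
Choose $n\ge C/\eta$. ∎

**Corollary 3.2.** *Let $u$ be a regular solution on a bounded open interval, and let $t_*$ be either endpoint. Suppose that $E(u(t))$ and $\|g(u_-(t))\|$ are bounded as $t\to t_*$. Then, as $t\to t_*$, $u(t)$ is bounded in $H^1$ and converges in $L^2$. Moreover (2.6) holds for $w_j=u(t_j)$ whenever $t_j\to t_*$.*

*Proof.* By (2.5), $u_t\in L^2_{t,x}$ near $t_*$. So $u(t)$ converges in $L^2$ and $\|k(t)\|$ is bounded. Fix $t_0$ and combine (3.1) with (3.2) for $\eta=1/6$. This bounds $N(u(t))$.

Given any $\eta>0$, now take $t_0$ so close to $t_*$ that $C_\eta D\le\eta$ for all $t$ between $t_0$ and $t_*$. For large $K$, (3.2) gives $Q_K(u(t))\le C\eta$ for all these $t$. ∎

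## 4. A sup + inf inequality

Write $\bar w(s)$ for the mean of $w$ over the circle $\partial B_s$.

**Proposition 4.1.** *For each $\Lambda\ge1$ there is $C=C(\Lambda)$ with the following property. Let $0<r\le1$, and let $w\in C^2(\overline{B_r})$ solve $-\Delta w=g(w_+)+h$. Assume that*
$$\gamma:=w(0)=\max w\ge C,\qquad\|\nabla w\|_{L^2(B_r)}\le\Lambda,\qquad r\|h\|_{L^2(B_r)}\le1,\qquad\bar w(r)\le\gamma/2 .$$
*Then*
$$\int_{B_{r/\gamma}}g(w_+)\ge\frac{4\pi}\gamma-\frac C{\gamma^3},\tag{4.1}$$
$$\bar w(r)\le\frac{C-2\log(\gamma r)}\gamma+r\|h\|_{L^2(B_r)}.\tag{4.2}$$

*Proof.* Constants depend only on $\Lambda$, and $\gamma$ is large. Put
$$\mu=\gamma^{-1}e^{-\gamma^2/2},\qquad m(s)=\int_{B_s}g(w_+),\qquad\Phi(s)=\int_{B_s}G(w_+),\qquad d\nu=-\Delta w\,dx .$$
We have $-2\pi s\,\bar w'(s)=\nu(B_s)$ and $|\nu(B_s)-m(s)|\le\sqrt\pi\,s\|h\|_{L^2(B_r)}$. Hence, for $0\le s\le s'\le r$,
$$\Big|\bar w(s)-\bar w(s')-\frac1{2\pi}\int_s^{s'}m(\sigma)\frac{d\sigma}\sigma\Big|\le s'\|h\|_{L^2(B_r)}\le\frac{s'}r.\tag{4.3}$$
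By Cauchy–Schwarz,
$$|\bar w(s)-\bar w(r)|\le\Lambda\sqrt{\log(r/s)} .\tag{4.4}$$

*Step 1: rough bounds on the mass.* Since $m(s)\le\pi s^2/(\gamma\mu^2)$, (4.3) gives
$$\gamma-\bar w(s)\le\frac1{4\gamma}+\frac sr\qquad\text{for }s\le\min(\mu,r).$$
As $\bar w(r)\le\gamma/2$, it follows that $\mu<r$. Then (4.4) gives
$$\log(r/\mu)\ge c\gamma^2.\tag{4.5}$$
Consequently $\bar w(s)\ge\gamma-1/\gamma$ for $s\le\mu$. By Jensen's inequality,
$$m(\mu)\ge\pi\mu^2g(\gamma-1/\gamma)\ge c/\gamma.\tag{4.6}$$

Let $r_2=\sqrt{\mu r}$ and $r_1=r_2/\gamma^2$. By (4.3) and (4.4),
$$\frac{m(r_2)}{2\pi}\log\frac r{r_2}\le\Lambda\sqrt{\log\frac r{r_2}}+1.$$
Together with (4.5), this gives $m(r_2)\le C/\gamma$. Where $w\ge\gamma/2$ we have $G(w)\le g(w)/\gamma$. Elsewhere $G(w_+)\le e^{\gamma^2/4}$, while $r_2^2\le e^{-\gamma^2/2}$. Therefore
$$|\nu|(B_{r_2})\le C/\gamma,\qquad\Phi(r_2)\le C/\gamma^2.\tag{4.7}$$

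*Step 2: a Pohozaev identity.* In $B_{r_2}$,
$$\nabla w(x)=-\frac1{2\pi}\int_{B_{r_2}}\frac{x-y}{|x-y|^2}\,d\nu(y)+\nabla H(x),$$
where $H$ is harmonic. We have $\|\nabla H\|_{L^1(B_{r_2})}\le Cr_2$, so $|\nabla H|\le C/r_2$ on $B_{r_1}$.

Let $s\le r_1$. Symmetrizing the kernel over $B_s\times B_s$, as is customary for planar vortex and chemotaxis equations, we get
$$\int_{B_s}x\cdot\nabla w\,d\nu=-\frac{\nu(B_s)^2}{4\pi}-Z(s)+O(s/r_2),$$
where
$$Z(s)=\frac1{2\pi}\iint_{|x|<s<|y|<r_2}\frac{x\cdot(x-y)}{|x-y|^2}\,d\nu(x)\,d\nu(y).$$
On the other hand, the equation and an integration by parts give
$$\int_{B_s}x\cdot\nabla w\,d\nu=s\Phi'(s)-2\Phi(s)+O(s/r).$$
We also have $2G(w_+)\ge g(w_+)/\gamma-\gamma^2$, $\ \gamma^2s^2\le s/r_2$, and $\nu(B_s)^2=m(s)^2+O(s/r)$. Comparing the two formulas yields
$$\frac{m(s)}{4\pi}\Big(\frac{4\pi}\gamma-m(s)\Big)\le s\Phi'(s)+|Z(s)|+\frac{Cs}{r_2}.\tag{4.8}$$

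*Step 3: integration over scales.* Since $|x|\log(|y|/|x|)\le|y|-|x|\le|x-y|$ for $|x|<|y|$, Fubini's theorem gives
$$\int_0^{r_1}|Z(s)|\frac{ds}s\le\frac{|\nu|(B_{r_2})^2}{2\pi}.$$
The right side of (4.8) is nonnegative. By (4.7), its integral over $(0,r_1)$ against $ds/s$ is at most $C/\gamma^2$. Put $\delta(s)=(4\pi/\gamma-m(s))_+$. Using (4.6), we obtain
$$\int_\mu^{r_1}\delta(s)\frac{ds}s\le\frac C\gamma .$$
The function $\delta$ is nonincreasing, and $\log(r_1/\mu)\ge\frac13\log(r/\mu)\ge c\gamma^2$. Therefore
$$\delta(r_1)\le\frac C{\gamma^3},\qquad\int_\mu^r\delta(s)\frac{ds}s\le\frac C\gamma .$$
The first bound gives (4.1), since $r_1\le r/\gamma$. The second bound and (4.3) give
$$\bar w(r)\le\gamma-\frac2\gamma\log\frac r\mu+\frac C\gamma+r\|h\|_{L^2(B_r)} .$$
Since $\log(r/\mu)=\log(\gamma r)+\gamma^2/2$, this is (4.2). ∎

The next corollary says that a tall bubble on a nonnegative background cannot be nearly stationary.

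**Corollary 4.2.** *For each $\Lambda\ge1$ there are $R,c_0,\gamma_0>0$ with the following property. Let $w\in C^2(\mathbb R^2)$ satisfy $\|w\|_{H^1}\le\Lambda$ and $w(x_1)=\max w=\gamma\ge\gamma_0$. If $w\ge b$ on $B=B_{R/\gamma}(x_1)$, where $0\le b\le1$, then*
$$\|\Delta w+g(w_+)\|_{L^2(B)}\ge c_0(1+b\gamma).$$

*Proof.* Take $x_1=0$ and $h=-\Delta w-g(w_+)$. Define $R$ by $2\log R=C+1$, with $C$ from (4.2), and let $r=R/\gamma$. The $H^1$ bound gives $\bar w(r)=O(\sqrt{\log\gamma})$, so $\bar w(r)\le\gamma/2$. If $r\|h\|_{L^2(B)}>1$, the claim is clear. Otherwise (4.2) gives $b\le-1/\gamma+(R/\gamma)\|h\|_{L^2(B)}$. ∎

## 5. Bubbles cannot collapse on a positive background

**Proposition 5.1.** *Let $u$ be a regular solution on $(t_0,T)$, with $T<\infty$, that does not extend beyond $T$. Suppose that $u$ and $E(u(t))$ are bounded below. Then there is a point $x_*$ such that*
$$\liminf_{t\uparrow T}\int_{B_\delta(x_*)}|\nabla u(t)|^2\ge\varepsilon_0\quad\text{for all }\delta>0,\qquad\liminf_{(t,x)\to(T,x_*)}u(t,x)\le0 .$$

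*Proof.* **Step 1: concentration.** We have $u_t\in L^2_{t,x}$ near $T$, and $|k|+g(u_-)\le C|u|$. So $\|k(t)\|$ is bounded, and Corollary 3.2 and Lemma 2.1 apply. Thus $u(t)$ is bounded in $H^1$, $u(t)\to u_*$ in $L^2$, and $F(u(t))\to F(u_*)$ in $L^1$.

By (2.5), there is a function $\omega(t)$, tending to $0$ as $t\uparrow T$, such that
$$\Big|\int\phi\,\big(|\nabla u(t')|^2-|\nabla u(t)|^2\big)\Big|\le\omega(t)\big(\|\phi\|_\infty+\sqrt{T-t}\,\|\nabla\phi\|_\infty\big)\tag{5.1}$$
for $t<t'<T$. This use of the local energy identity is borrowed from the harmonic map flow; compare [T2]. By (5.1), the measures $|\nabla u(t)|^2dx$ are tight as $t\uparrow T$ and converge to a finite measure $\mathfrak m$.

Suppose that, for some $\delta>0$, every disc of radius $\delta$ carried Dirichlet integral at most $\varepsilon_0$ for all $t$ near $T$. Then $u$ would extend, by (2.3). So there is no such $\delta$. By tightness, there is a point $x_*$ with
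$$\alpha:=\mathfrak m(\{x_*\})\ge\varepsilon_0 .$$
This proves the first assertion. Assume from now on that the second fails at $x_*$.

**Step 2: the parabolic scale.** Put
$$\tau=T-t,\qquad\rho=\log(1/\tau),\qquad y=(e^{\tau\Delta}u(t))(x_*),\qquad W_t(z)=u(t,x_*+\sqrt\tau z)-y .$$
By our assumption and the lower bound on $u$, we have $y\ge b>0$ for $t$ near $T$. We also have
$$y=o(\sqrt\rho).\tag{5.2}$$
Indeed, $\|e^{\tau\Delta}(u(t)-u_*)\|_\infty\le C\tau^{-1/2}\|u(t)-u_*\|\to0$. Moreover $\|e^{\tau\Delta}u_*\|_\infty=o(\sqrt\rho)$, by the Fourier estimate $\|e^{\tau\Delta}w\|_\infty\le C\sqrt\rho\,\|w\|_{H^1}$ and the density of $C_c^\infty$ in $H^1$.

Apply (5.1) with $\phi((x-x_*)/\sqrt\tau)$, where $\phi\in C_c^\infty$, and let $t'\uparrow T$. This shows that
$$|\nabla W_t|^2dz\to\alpha\delta_0\quad\text{vaguely as }t\uparrow T.\tag{5.3}$$
The function $W_t$ has mean zero for the measure $e^{-|z|^2/4}dz$. By the Gaussian Poincaré inequality, it is bounded in $L^2$ of that measure. Every weak limit is constant by (5.3), and is therefore zero. Hence $W_t\to0$ in $L^2_{\rm loc}$.

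**Step 3: good times.** Near $T$ we have $\int\tau\|u_t\|^2d\rho=\int\|u_t\|^2dt<\infty$. Choose a positive function $\varepsilon(\rho)\to0$ so that $\int\varepsilon^{-2}\tau\|u_t\|^2d\rho<\infty$. Call a time *good* if $\sqrt\tau\|u_t\|\le\varepsilon(\rho)$. The remaining times have finite $d\rho$-measure. In this step, $t\uparrow T$ through good times.

Put $h=k-u_t$. Then $\sqrt\tau\|h\|\to0$, so
$$-\Delta W_t=\tau g((y+W_t)_+)+o(1)\quad\text{in }L^2(\mathbb R^2).$$
Let $B$ be a closed disc not containing $0$. By (2.3), (5.2) and (5.3),
$$\tau^2\int_Bg((y+W_t)_+)^2\le C\tau^2e^{6(y+o(1))^2}\to0 .$$
Interior elliptic estimates show that $W_t\to0$ locally uniformly on $\mathbb R^2\setminus\{0\}$.

Let $\gamma=y+\max_{|z|\le1}W_t$, and let the maximum be attained at $z_t$. We claim that eventually $\gamma\ge\sqrt{\rho/2}$. Otherwise, along a sequence, $\tau g((y+W_t)_+)\le\sqrt{\rho\tau}$ on $B_1$. Then $W_t\to0$ in $H^2(B_{1/2})$, contrary to (5.3).

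It follows that $\gamma-y\to\infty$, and hence $z_t\to0$. Apply Proposition 4.1 to $u(t)$ on the disc with centre $x_*+\sqrt\tau z_t$ and radius $r=\sqrt\tau/2$. The boundary mean is $y+o(1)\le\gamma/2$, so all the hypotheses hold. From (4.2) we get $y\le\rho/\gamma+o(1)$. Since $y\ge b$,
$$\frac1\gamma\ge(1-o(1))\frac y\rho.\tag{5.4}$$

**Step 4: the contradiction.** At all times near $T$,
$$\frac{dy}{d\rho}=\tau\,(e^{\tau\Delta}f(u(t)))(x_*)\ge\frac1{4\pi}\int e^{-|x-x_*|^2/4\tau}g(u_+)\,dx-C\sqrt\tau .$$
In particular $dy/d\rho\ge-Ce^{-\rho/2}$. At good times, the Gaussian factor is $1-o(1)$ on the disc appearing in (4.1). So (4.1) and (5.4) give
$$\frac{dy}{d\rho}\ge\frac{1-o(1)}\gamma-Ce^{-\rho/2}\ge\frac34\,\frac y\rho$$
at all good times close to $T$. Integrate $d(\log y)/d\rho$, recalling that $y\ge b$ and that the other times have finite measure. We obtain $y\ge c\rho^{3/4}$, which contradicts (5.2). ∎

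**Proof of Theorem 3.** Since $T^*<\infty$, we have $u_0\ne0$. By (2.4), $U$ has a positive lower bound near $(T^*,x)$ for every $x$. By Proposition 5.1, the nonincreasing function $E(U(t))$ is not bounded below. ∎

## 6. Proof of Theorem 1

Translate so that $x_0=0$. The class of equations (1.1) is invariant under $u\mapsto-u$. So we may assume that $u_0\ge0$, or that $0$ is a Lebesgue point with positive value.

If $u_0\ne0$, there is $T_0<\min(1,T^*)$ such that
$$U(t,x)>0\qquad\text{for }0<t\le T_0,\ |x|\le4\sqrt t.\tag{6.1}$$
For $u_0\ge0$ this follows from (2.4). In the other case, $\|U(t)-e^{t\Delta}u_0\|_\infty\le C\sqrt t$, and $e^{t\Delta}u_0$ tends to the Lebesgue value uniformly on $|x|\le4\sqrt t$.

If $u_0=0$, then $U=0$ and we take $T_0=1/2$. In all cases put
$$E_1=E(u_0)+2\pi .$$

### Step 1. Approximate data

For $0<s\le T_0$, $a\in[0,4]$ and $\ell>0$, define the Moser function [M] and the datum
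$$\psi_s(x)=\frac{\min\{\ell,\ \log_+(\sqrt s/|x|)\}}{\sqrt{2\pi\ell}},\qquad\varphi_{s,a}=U(s)+a\psi_s .$$
We have $\|\nabla\psi_s\|=1$. As $\ell\to\infty$, $\psi_s\to0$ strongly in $L^2$ and weakly in $H^1$. Since $U(s)\ge0$ on the support of $\psi_s$,
$$P_s(a):=\int\big(G(\varphi_{s,a})-G(U(s))\big)=\|G(\varphi_{s,a})-G(U(s))\|_{L^1}\ge\pi se^{-2\ell}\,G\Big(a\sqrt{\tfrac{\ell}{2\pi}}\Big).$$
The right side tends to infinity with $\ell$, uniformly for $a^2\ge4\pi+s$. Recall that $E(U(s))\le E(u_0)$. We can therefore fix $\ell=\ell(s)$ so large that:

- $\|\psi_s\|\le s$;
- $P_s(a)\ge20$ whenever $a^2\ge4\pi+s$;
- $E(\varphi_{s,a})\le E(u_0)+a^2/2-P_s(a)+s$ for all $a\in[0,4]$.

It follows that
$$E(\varphi_{s,a})\le E_1+2s-\tfrac12P_s(a),\qquad\max\{E(\varphi_{s,0}),E(\varphi_{s,4})\}\le E_1-1.\tag{6.2}$$
Let $u^{s,a}$ be the maximal regular solution with $u^{s,a}(s)=\varphi_{s,a}$. By comparison, $u^{s,a}\ge U$.

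### Step 2. Solutions near the level $E_1$

**Lemma 6.1.** *Let $0<s_j\le t_j\to0$, and suppose that $u_j=u^{s_j,a_j}$ exists on $[s_j,t_j]$. Put $w_j=u_j(t_j)$, and suppose that $\liminf E(w_j)\ge E_1$. Then*
$$\|w_j-u_0\|\to0,\qquad\|\nabla(w_j-u_0)\|^2\to4\pi,\qquad\int_{|x|>2\sqrt{t_j}}|\nabla(w_j-u_0)|^2\to0 .$$

*Proof.* By (6.2) and the energy identity,
$$E(w_j)\to E_1,\qquad P_{s_j}(a_j)\to0,\qquad\int_{s_j}^{t_j}\|\partial_tu_j\|^2\to0 .$$
Hence $u_j(t)\to u_0$ in $L^2$, uniformly for $t\in[s_j,t_j]$, and $G(u_j(s_j))\to G(u_0)$ in $L^1$. In particular $\sup_jQ_K(u_j(s_j))\to0$ as $K\to\infty$. Also $\|g((u_j)_-)\|\le\|g(U_-)\|\le C$.

Apply Proposition 3.1 with $t_0=s_j$; its conclusion is trivial when $t=s_j$. For $t\in[s_j,t_j]$ and $K\ge K_\eta$ we get
$$Q_K(u_j(t))\le\eta N(u_j(t))+C_\eta D_j+q(K),$$
where $D_j\to0$, and $q(K)\to0$ as $K\to\infty$. Taking $\eta=1/6$ and using (3.1), we see that $N(u_j(t))$ is uniformly bounded. Since $\eta$ is arbitrary, (2.6) holds for $w_j$. Lemma 2.1 now gives $F(w_j)\to F(u_0)$ in $L^1$, and also the second limit.

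Let $0\le\chi_j\le1$ vanish on $B_{\sqrt{t_j}}$, equal $1$ outside $B_{2\sqrt{t_j}}$, and satisfy $|\nabla\chi_j|\le t_j^{-1/2}$. By (2.5),
$$\int\chi_j^2e(w_j)\le\int\chi_j^2e(U(s_j))+C\Big(\int_{s_j}^{t_j}\|\partial_tu_j\|^2\Big)^{1/2}=E(u_0)+o(1).$$
Thus $\limsup\|\chi_j\nabla w_j\|\le\|\nabla u_0\|$. Since $\chi_j\nabla w_j\to\nabla u_0$ weakly in $L^2$, the convergence is strong. This gives the third limit. ∎

Choose $\delta_0\in(0,1)$ so that $\int_B|\nabla u_0|^2\le\varepsilon_0/8$ for every disc $B$ of radius $\delta_0$. Given $\kappa$ and $\Lambda$, let $\mathcal S_t$ be the closed subset of $H^1$ defined by
$$w\ge U(t),\qquad E(w)\ge E_1-\kappa,\qquad\|w\|_{H^1}\le\Lambda,$$
together with
$$\int_B|\nabla w|^2\le\varepsilon_0/2\quad\text{for every disc $B$ of radius at most $\delta_0$ disjoint from }B_{2\sqrt t}.\tag{6.3}$$
Arguing by contradiction with Lemma 6.1, we can fix $\kappa\in(0,1)$, $\Lambda\ge1$ and $T_1\in(0,T_0)$ such that
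$$s\le t\le T_1,\quad E(u^{s,a}(t))\ge E_1-\kappa\quad\Longrightarrow\quad u^{s,a}(t)\in\mathcal S_t.\tag{6.4}$$

**Lemma 6.2.** *Let $0<t_0<t_1\le T_1$. A regular solution $u$ on $[t_0,t_1)$ with $u(t)\in\mathcal S_t$ for all $t$ extends beyond $t_1$.*

*Proof.* Otherwise Proposition 5.1 provides a point $x_*$, and (6.3) forces $|x_*|\le2\sqrt{t_1}$. But $u$ has a positive lower bound near $(t_1,x_*)$. If $u_0\ne0$, this follows from (6.1). If $u_0=0$, it follows from (2.4), because $u(t_0)\ge0$ has positive energy and is therefore nonzero. This contradicts Proposition 5.1. ∎

### Step 3. Choice of the amplitude

Put $\omega_0(t)=\sup_{\sigma\le t}\|U(\sigma)-u_0\|+6\sqrt t$. By Lemma 2.1, we can fix $0<T\le\min(T_1,\kappa/5)$ so small that
$$\|w-u_0\|\le\omega_0(T),\quad\|\nabla(w-u_0)\|^2=4\pi-\kappa\quad\Longrightarrow\quad E(w)\ge E_1-\tfrac34\kappa.\tag{6.5}$$
We also require $\|\nabla(U(t)-u_0)\|\le1/4$ on $[0,T]$.

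Fix $s\in(0,T)$. Let $\vartheta(a)$ be the first time $t\in[s,T]$ at which
$$E(u^{s,a}(t))-t\le E_1-\kappa,\tag{6.6}$$
and let $\vartheta(a)=T$ if there is no such time. By (6.4) and Lemma 6.2, $u^{s,a}$ exists beyond $\vartheta(a)$. The left side of (6.6) is jointly continuous in $(t,a)$ and strictly decreasing in $t$. Hence $\vartheta$ is continuous, and
$$\Gamma(a)=u^{s,a}(\vartheta(a))$$
is a continuous path in $H^1$. The energy dissipated on $[s,\vartheta(a)]$ is at most $\kappa+2s\le3$. Therefore $\|\Gamma(a)-u_0\|\le\omega_0(T)$.

By (6.2), $\vartheta(0)=\vartheta(4)=s$. Thus
$$\|\nabla(\Gamma(0)-u_0)\|\le\tfrac14,\qquad\|\nabla(\Gamma(4)-u_0)\|\ge\tfrac{15}4>\sqrt{4\pi}.$$
So there is $a=a(s)$ with $\|\nabla(\Gamma(a)-u_0)\|^2=4\pi-\kappa$. By (6.5), inequality (6.6) fails at $t=\vartheta(a)$. Hence $\vartheta(a)=T$.

Take $s_n\downarrow0$ and put $u_n=u^{s_n,a(s_n)}$. These solutions exist on $[s_n,T]$ and satisfy
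$$u_n(t)\in\mathcal S_t,\qquad E(u_n(s_n))\le E_1+2s_n,\qquad\int_{s_n}^T\|\partial_tu_n\|^2\le3,\tag{6.7}$$
$$\|u_n(T)-u_0\|\le\omega_0(T),\qquad\|\nabla(u_n(T)-u_0)\|^2=4\pi-\kappa.\tag{6.8}$$

### Step 4. Convergence in $L^2$

The difference $v=u_n-U$ solves $v_t-\Delta v=cv$, with $c^2\le C(e^{3u_n^2}+e^{3U^2})$. By (2.2), (2.3) and (6.3), $\|c(t)\|_{L^2(B)}$ is uniformly bounded over discs $B$ of radius $\delta_0$ outside $B_2$.

For large $R$, let $\chi_R$ vanish on $B_R$, equal $1$ outside $B_{2R}$, and satisfy $|\nabla\chi_R|\le1/R$. Cover its support by such discs, with bounded overlap. On each of them use
$$\|z\|^2_{L^4(B)}\le\varepsilon\|\nabla z\|^2_{L^2(B)}+C_\varepsilon\|z\|^2_{L^2(B)}.$$
Testing the equation with $\chi_R^2v$ then gives
$$\tfrac12\tfrac d{dt}\|\chi_Rv\|^2=-\|\nabla(\chi_Rv)\|^2+\int c\chi_R^2v^2+\int|\nabla\chi_R|^2v^2\le C\|\chi_Rv\|^2+CR^{-2}.$$
Since $\chi_Rv(s_n)=0$, we get $\|\chi_Rv(t)\|\le C/R$, uniformly in $n$ and $t$.

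Extend $u_n$ to $[0,s_n]$ by the value $u_n(s_n)$. By (6.7) and the theorems of Rellich and Arzelà–Ascoli, a subsequence converges in $C([0,T];L^2)$. The limit $u$ satisfies $u(0)=u_0$, $u\ge U$ and $\|u(t)\|_{H^1}\le\Lambda$.

### Step 5. The limit is regular for positive times

**Lemma 6.3.** *For every $t_1\in(0,T)$, there are $t\in(0,t_1)$ and a subsequence along which $u_n(t)\to u(t)$ in $H^1$.*

*Proof.* Call $t$ *quiet* if $\liminf_n\|\partial_tu_n(t)\|<\infty$. By Fatou's lemma, almost every time is quiet. At a quiet time, pass to a subsequence that realizes the lower limit. Let $\gamma_n=\sup u_n(t)$.

If $\gamma_n$ has a bounded subsequence, then along it $u_n(t)$ is bounded in $L^\infty$, because $u_n(t)\ge U(t)$. The equation then bounds $u_n(t)$ in $H^2$, so $u_n(t)\to u(t)$ in $H^1$. We may therefore assume, for a contradiction, that $\gamma_n\to\infty$ at every quiet $t<t_1$.

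Let $x_n$ be a maximum point of $u_n(t)$. For large $n$ we have $|x_n|<3\sqrt t$. Indeed, otherwise (6.3) and (2.3) bound $\Delta u_n(t)$ in $L^2$ on the disc of radius $\min(\delta_0,\sqrt t)$ about $x_n$, and this bounds $\gamma_n$.

*Case A: either $u_0\ne0$, or $u_0=0$ and $u(t')\ne0$ for some $t'\in(0,t_1)$.* Choose a quiet $t<t_1$, with $t>t'$ in the second alternative. There is $b\in(0,1]$ such that $u_n(t)\ge b$ on $B_{4\sqrt t}$ for large $n$. In the first alternative this follows from (6.1). In the second it follows from (2.4) and the convergence $u_n(t')\to u(t')$ in $L^2$. Corollary 4.2 now gives
$$c_0b\gamma_n\le\|\partial_tu_n(t)\|+L\Lambda+\|g(U_-(t))\|.$$
The right side is bounded, which is a contradiction.

*Case B: $u_0=0$ and $u=0$ on $(0,t_1)$.* Here $u_n\ge0$. At a quiet $t<t_1$, apply Corollary 4.2 with $b=0$. The $L^2$ norm of $\lambda(u_n(t))$ on $B_{R/\gamma_n}(x_n)$ tends to zero, because $u_n(t)$ is bounded in $L^4$. Hence
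$$\liminf_n\|\partial_tu_n(t)\|\ge c_0 .$$
This also holds, trivially, at times that are not quiet. By (6.7) and Fatou's lemma,
$$\limsup_nE(u_n(t))\le2\pi-c_0^2t\qquad(0<t<t_1).\tag{6.9}$$

Fix a quiet $t<t_1$ and its subsequence, and put $w_n=u_n(t)$. Then $\|w_n\|\to0$, so testing the equation with $w_n$ gives
$$\int w_ng(w_n)=\|\nabla w_n\|^2+o(1).\tag{6.10}$$
Since $G(w)\le g(w)/(2w)$ for $w>0$, this implies $Q_K(w_n)\le C/K^2$. By Lemma 2.1 and (6.9),
$$\limsup\|\nabla w_n\|^2\le4\pi-2c_0^2t<4\pi .$$
Now (2.1), with some $p>1$, gives $\int w_ng(w_n)\le C\|w_n\|^2\to0$. By (6.10), $w_n\to0$ in $H^1$. This contradicts $E(w_n)\ge2\pi-\kappa$. ∎

Let $t$ be as in Lemma 6.3, and let $\tilde u$ be the maximal regular solution with $\tilde u(t)=u(t)$. By continuous dependence, the subsequence $u_n$ converges to $\tilde u$ in $H^1$, locally uniformly on the part of $[t,T]$ where $\tilde u$ exists. At such times $t'$ we have $\tilde u(t')=u(t')\in\mathcal S_{t'}$. By Lemma 6.2, $\tilde u$ exists on all of $[t,T]$.

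Since $t$ can be arbitrarily small, $u$ is a regular solution on $(0,T]$. For each $t\in(0,T]$, $u(t)$ is the $H^1$ limit of a subsequence of $u_n(t)$. Hence
$$E_1-\kappa\le E(u(t))\le E_1,$$
and therefore $u_t\in L^2((0,T)\times\mathbb R^2)$. This proves (a).

### Step 6. Proof of (c)

Since $u\ge U$, Corollary 3.2 applies at $t_*=0$. By Lemma 2.1,
$$\|\nabla(u(t)-u_0)\|^2\to\alpha:=2\Big(\lim_{t\downarrow0}E(u(t))-E(u_0)\Big)\in[4\pi-2\kappa,\,4\pi].$$
If $\alpha<4\pi$, Theorem 2 gives $u=U$, which is impossible because $\alpha>0$. So $\alpha=4\pi$ and $E(u(t))\to E_1$.

Given $t_j\downarrow0$, choose $n_j$ with $s_{n_j}<t_j$ such that $u_{n_j}(t_j)$ is within $1/j$ of $u(t_j)$, both in $H^1$ and in energy. Lemma 6.1 then gives the remaining limit in (c).

### Step 7. Proof of (b)

We have $|g(w)|\le2w^2+wg(w)$. Testing the equation with $u$ gives
$$\int ug(u)\le\|\nabla u\|^2+L\|u\|^2+\|u\|\,\|u_t\| .$$
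Thus $g(u)\in L^1((0,T)\times\mathbb R^2)$, and the same holds for $g(U)$. Write Duhamel's formula on $[s,t]$ and let $s\downarrow0$ in $L^1+L^2$. This gives the formula in (b).

The difference $v=u-U\ge0$ therefore satisfies
$$v(t)\le\int_0^te^{(t-s)\Delta}\big(|g(u)|+|g(U)|+Lv\big)\,ds .$$
Iterate this inequality. The remainder tends to zero in $L^2$, and we obtain
$$\|v(t)\|_{L^1}\le e^{LT}\int_0^T\!\!\int\big(|g(u)|+|g(U)|\big).$$
Hence $f(u)-f(U)\in L^1((0,T)\times\mathbb R^2)$, and Duhamel's formula gives $v\in C([0,T];L^1)$. Interpolation with the $H^1$ bound gives $v\in C([0,T];X)$.

### Step 8. Proof of (d)

Let $u_0=0$ and $\lambda=0$. For every $t\in(0,T]$, the function $u(t)$ is nonnegative and nonzero. So $u>0$ for $t>0$, by (2.4).

If $\|\nabla w\|^2\le4\pi-\kappa/2$, then
$$4\int G(w)\le\int wg(w)\le C_\kappa\|w\|^2\|\nabla w\|^2 .$$
To see the second inequality for $w\ne0$, write $w=\sigma\tilde w$ with $0<\sigma\le1$ and $\|\nabla\tilde w\|^2=4\pi-\kappa/2$. Then $wg(w)\le\sigma^4\tilde wg(\tilde w)$, and (2.1) applies to $\tilde w$.

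Choose $\varepsilon\in(0,1)$ with $(4\pi-\kappa)/(1-\varepsilon)<4\pi-\kappa/2$. In Step 3, take $T$ so small that also $4C_\kappa\omega_0(T)^2\le\varepsilon$. Continue $u$ beyond $T$ as a regular solution. By (6.8), $u(T)$ lies in the interior of
$$\mathcal W=\{w:\ \|w\|\le2\omega_0(T),\ \|\nabla w\|^2\le4\pi-\kappa/2\}.$$
For $t\ge T$, as long as $u(t)\in\mathcal W$,
$$\tfrac12\tfrac d{dt}\|u\|^2\le-(1-\varepsilon)\|\nabla u\|^2,\qquad(1-\varepsilon)\|\nabla u\|^2\le2E(u(t))\le2E(u(T))\le4\pi-\kappa .$$
So $u$ never leaves $\mathcal W$, and its energy stays nonnegative. By Theorem 3, $u$ is global.

The first inequality gives $\int_T^\infty\|\nabla u\|^2dt<\infty$. Since $E(u(t))$ is nonincreasing and comparable to $\|\nabla u(t)\|^2$, both tend to zero. This completes the proof of Theorem 1. ∎

### Proof of Corollary 4

Fix $t_0\in(0,T)$. By parabolic smoothing, the given solution lies in $H^1\cap L^1\cap L^\infty$ at time $t_0$. The regular solution starting from this value is bounded on compact time intervals and continuous in $X$.

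Apply Theorem 1 at time $t_0$, and join each resulting solution to the given one on $[0,t_0]$. By (b), the joined functions are continuous in $X$ and satisfy Duhamel's formula from time $0$. By (c), they are distinct for distinct admissible points. There are uncountably many admissible points, so for some integer $n$ uncountably many of these solutions exist up to $T'=t_0+1/n$. ∎
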